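\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{Sanov's theorem for stationary quantum states\\ against arbitrary alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary set of reference states of a quantum lattice system we
construct one sequence of observables whose spectral projections separate it,
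at the optimal exponential rate, from all stationary states at once. Hence the
Sanov exponent always equals the worst Stein exponent. We determine exactly to
which non-stationary null hypotheses the construction extends. One-sided
decoupling conditions identify the exponent with the relative entropy rate.
The reference states for which this identification holds, the HP-states, do
not form a Borel set.
\end{abstract}

\section{Introduction}

Stein's lemma and Sanov's theorem both describe how small a weight a reference
state can give to a typical support of other states. In \emph{Stein's lemma}
the support may be tailored to one known state. \emph{Sanov's theorem} asks
for a single support which is typical for every member of a whole null
hypothesis. It asserts that this costs nothing on the exponential scale: the
separation rate is that of the worst single member. For iid quantum states
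this is due to Hayashi \cite{hayashi} and to Bjelakovi\'c, Deuschel, Kr\"uger,
Seiler, Siegmund-Schultze and Szko\l a \cite{iid}.

In \cite{source} the latter authors pass to arbitrary sets of stationary
states on a spin chain. Their theorem carries two restrictions. The
alternative hypothesis consists of a \emph{single} state $\Phi$. Moreover,
$\Phi$ has to satisfy the \emph{HP-condition} with respect to the ergodic
components of the null hypothesis: the relative entropy rates exist and are
achievable. They verify this for $\ast$-mixing $\Phi$, building on Hiai and
Petz \cite{hp1,hp2}, and they ask for weaker sufficient conditions and for a
description of all HP-states. Both restrictions enter their proof, which
slices the spectrum of the density of $\Phi$ according to a relative
equipartition property.

Composite alternatives have since been studied under structural assumptions.
The generalized quantum Stein's lemma, formulated by Brand\~ao and Plenio
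\cite{bp} and proved by Hayashi and Yamasaki \cite{hy} and by Lami
\cite{lami}, separates one iid state from a convex family closed under tensor
products. Schmitt and Sutter \cite{ss} admit one ergodic null state, and
Kanazawa and Yamasaki \cite{kaya} a finite mixture of iid states. Under
further axioms on the family, Lami, Regula and Takagi \cite{lrt} obtain a
Sanov theorem for sets of iid null states, and Girardi, Lee, Hayashi and Lami
\cite{glhl} treat almost iid and arbitrarily varying ones. Other combinations
of axioms on the two hypotheses are considered in \cite{bbh,fff,lami2}.

The first aim of this paper is to show that the passage from Stein to Sanov
needs \emph{no assumption at all} on the alternative. It may be any sequence
of sets of states on the cubes of $\Z^d$. We attach to it observables $L_n$
which play the part of the empirical relative entropy in Hoeffding's classical
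test \cite{hoeffding}. Under each reference state, $L_n$ exceeds $r$ with
probability at most $e^{-n^dr}$. Under each stationary state, no test with a
better exponent is asymptotically more likely to be passed (Theorem
\ref{main}). So the Sanov exponent of any set of stationary states is the
infimum of the Stein exponents of its members, at every error level, whether
or not relative entropy rates exist. In addition, the alternative contains one
sequence of mixtures which is least favourable for all stationary states
simultaneously.

Secondly, we find the exact range of this phenomenon. A class of null
hypotheses, stationary or not, admits such observables against every
alternative if and only if it admits them against the tracial state, that is,
if and only if it can be compressed universally (Theorem \ref{range}).

Thirdly, we take up the two questions of \cite{source}. The HP-condition
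follows from an upper decoupling inequality alone, and also from a lower one
alone (Theorem \ref{decoupling}). The upper condition is far weaker than
$\ast$-mixing. The lower one covers the families of \cite{hy}, so that the
generalized Stein's lemma becomes a Sanov theorem for all sets of stationary
states. On the other hand, the set of all HP-states is not Borel (Theorem
\ref{notborel}), so no mixing condition of the usual kind describes it.

\bigskip

The proof of the main result runs as follows. In chapter \ref{chmain} we mix
countably many block product states into a state $\omega_n$. By the quantum
Shannon-McMillan theorem \cite{sm} it dominates every stationary state up to a
subexponential factor and a small error. We then solve a single optimization
problem, namely we maximize $\omega_n(\log E)$ over the positive operators $E$
having expectation at most one under the alternative. The observable $L_n$ is
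essentially the normalized logarithm of the maximizer.

Both steps have classical models. Universal codes serve as test statistics in
\cite{ryabko}, and the maximizer is the log-optimal e-variable of
\cite{ghk,lrr}. The quantum optimization problem is the variational formula
for the measured relative entropy \cite{bft}, which has been combined with
minimax arguments before \cite{bhlp,bbh,fff}. Classically the maximizer is a
likelihood ratio, and its optimality for dominated measures is a pointwise
estimate. Here the maximizer, $\omega_n$, the null state and a competing test
need not commute. The main point is Proposition \ref{oneshot}, which extracts
the required comparison from the resolvent form of the first order condition.

In chapter \ref{chdec} we relate $L_n$ to the relative entropy, in chapter
\ref{chborel} we study the set of HP-states, and in chapter \ref{chstat} we
compute the exponents from the ergodic decomposition.

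\section{Basic settings and notations}

Let $\A$ be a finite-dimensional $C^\ast$-algebra, $\Tr$ the trace giving the
value one to minimal projections, and $\kappa:=\log\Tr\one_\A$. Abelian $\A$
corresponds to classical processes. We work on the quasilocal algebra
$\A^{\Z^d}$ with shifts $\tau_y$, $y\in\Z^d$. The cube
$\Lambda_n=\{0,\dots,n-1\}^d$ has volume $v_n=n^d$, abbreviated to $v$ when
the index is $n$. Its algebra is $\A^{(n)}$, and $\Psi^{(n)}$ is the
restriction of a state $\Psi$ to $\A^{(n)}$. A stationary state $\Psi$ has an
entropy rate $s(\Psi)=\lim v^{-1}S(\Psi^{(n)})$ and an ergodic decomposition
$\Psi=\int\Xi\,\gamma_\Psi(d\Xi)$, see \cite{ruelle}.

On finite-dimensional algebras we identify positive functionals with their
densities. A \emph{test} is an operator $0\le T\le\one$, and $X>0$ means that
$X$ is positive and invertible. Spectral projections are written like
$\{X>r\}$, and $\rho(X>r)$ stands for $\rho(\{X>r\})$. Convergence of
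observables in $\Psi$-probability refers to their spectral distributions in
the state $\Psi$.

\begin{definition}
An \emph{alternative} is a sequence $\F=(\F_n)$ of non-empty sets of states on
$\A^{(n)}$. We put $\F_n(X):=\sup_{\varphi\in\F_n}\varphi(X)$. For a non-empty
set $\Omega$ of states on $\A^{\Z^d}$ and $\varepsilon\in[0,1)$, a sequence of
tests $T_n\in\A^{(n)}$ is \emph{$\varepsilon$-typical for $\Omega$} if
$\limsup_n\Psi(\one-T_n)\le\varepsilon$ for each $\Psi\in\Omega$. The
\emph{separation exponent} is
\[
R_\varepsilon(\Omega,\F):=\sup\Big\{\liminf_{n\to\infty}
-\frac1v\log\F_n(T_n):\ (T_n)\text{ is $\varepsilon$-typical for }\Omega\Big\}
\in[0,\infty].
\]
For $\Omega=\{\Psi\}$ this is the Stein exponent $R_\varepsilon(\Psi,\F)$.
\end{definition}

The number $\F_n(X)$ does not change when $\F_n$ is replaced by its closed
convex hull. \emph{We make this replacement throughout.} A single reference
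state $\Phi$ is the alternative $\F_n=\{\Phi^{(n)}\}$.

For positive functionals $\rho,\varphi$ let
\[
\|X\|_\rho:=\rho(X^\ast X)^{1/2},\qquad
\Delta(\rho,\varphi):=\Tr(\rho-\varphi)_+
=\max_{0\le T\le\one}\big(\rho(T)-\varphi(T)\big).
\]
The function $\Delta$ is subadditive and homogeneous in the pair
$(\rho,\varphi)$, increasing in $\rho$ and decreasing in $\varphi$. For a
contraction $V$ we have $T-V^\ast TV=(\one-V)^\ast T+V^\ast T(\one-V)$, so the
Cauchy-Schwarz inequality gives
\begin{equation}\label{gentle}
\Delta(\rho,V\rho V^\ast)\le2(\Tr\rho)^{1/2}\,\|\one-V\|_\rho .
\end{equation}

\begin{definition}
Let $\rho_n,\omega_n$ be states on $\A^{(n)}$. The sequence $(\omega_n)$
\emph{dominates} $(\rho_n)$ if $\Delta(\rho_n,e^{v\eta}\omega_n)\to0$ for every
$\eta>0$.
\end{definition}

We use two results of \cite{sm} about an ergodic state $\Psi$. The first is a
part of the quantum Shannon-McMillan theorem (Proposition 2.1 there): for
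projections $q_n\in\A^{(n)}$,
\begin{equation}\label{smt}
\limsup_{n\to\infty}\frac1v\log\Tr q_n<s(\Psi)\quad\text{implies}\quad
\Psi(q_n)\to0 .
\end{equation}
The second (Theorem 3.1 there) is that for each $m$ there is a finite convex
decomposition $\Psi=\sum_i\lambda_i\Psi_i$, $\lambda_i>0$, into states which
are ergodic for the subgroup $m\Z^d$. We call these the \emph{$m$-components}
of $\Psi$.

\section{Sanov's theorem for an arbitrary alternative}\label{chmain}

\begin{theorem}\label{main}
Let $\F$ be any alternative. There are observables $L_n\ge0$ in $\A^{(n)}$ and
states $\sigma_n\in\F_n$ with the following properties.

\begin{itemize}
\item[1.] For all $n$ and $r\ge0$ we have
$\F_n(L_n>r)\le e^{-vr}$, and $\F_n(e^{vL_n})\le2$.

\item[2.] Let $r\ge0$, $\eta>0$, and let $T_n$ be tests with
$\sigma_n(T_n)\le e^{-v(r+\eta)}$ for large $n$. Then for every stationary
state $\Psi$
\[
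\limsup_{n\to\infty}\big(\Psi^{(n)}(T_n)-\Psi^{(n)}(L_n>r)\big)\le0 .
\]

\item[3.] For every non-empty set $\Omega$ of stationary states and every
$\varepsilon\in[0,1)$
\[
R_\varepsilon(\Omega,\F)=\inf_{\Psi\in\Omega}R_\varepsilon(\Psi,\F)
=\inf_{\Psi\in\Omega}R_\varepsilon(\Psi,\sigma),
\]
where $\sigma$ is the alternative $(\{\sigma_n\})$. For each
$r<R_\varepsilon(\Omega,\F)$ the projections $\{L_n>r\}$ are
$\varepsilon$-typical for $\Omega$, and for stationary $\Psi$
\begin{equation}\label{spectrum}
R_\varepsilon(\Psi,\F)=\sup\big\{r\in\mathbb{R}:\
\limsup_{n\to\infty}\Psi(L_n\le r)\le\varepsilon\big\}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
1. The observables depend neither on $\Omega$ nor on $\varepsilon$ or $r$.
They do depend on $\F$, as they must by \cite{iid}. Also, $\sigma_n$ is in
general a proper mixture of the given reference states. This cannot be
avoided: already for iid states the exponent against a set may be smaller than
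the exponents against all of its members \cite{bbh,msw}.

2. Statement 2 fails for $\eta=0$. Take the tracial state as alternative and
$r=\kappa>0$. By statement 1, $\{L_n>r\}$ has trace at most one, so it is not
typical for two orthogonal pure product states. Yet each of them has typical
projections of trace one.
\end{remark}

Statement 2 makes sense for any sequence of states $\rho_n$ in place of
$\Psi^{(n)}$. The next theorem says how far it extends.

\begin{theorem}\label{range}
Let $\mathcal{R}$ be a class of sequences $(\rho_n)$ of states on $\A^{(n)}$.
The following are equivalent.

\begin{itemize}
\item[(i)] One sequence $(\omega_n)$ dominates all members of $\mathcal{R}$.

\item[(ii)] For every alternative there are $L_n,\sigma_n$ which satisfy
statement 1 of Theorem \ref{main}, and statement 2 for all members of
$\mathcal{R}$.

\item[(iii)] Such $L_n$ exist when the alternative is the tracial state.
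\end{itemize}
\end{theorem}

For instance, the class of all sequences of permutation invariant states
satisfies (i) by \cite{ckr}. Hence statement 2 can be arranged to hold
uniformly over these states.

Both theorems are proved in subsection \ref{proofs}.

\subsection{A Neyman-Pearson inequality for dominated states}

\begin{proposition}\label{oneshot}
Let $\mathcal{G}$ be a non-empty compact convex set of faithful positive
functionals on a finite-dimensional $C^\ast$-algebra, and let $\omega$ be a
faithful state. There are $\sigma\in\mathcal{G}$ and $E>0$ such that
$\varphi(E)\le1$ for all $\varphi\in\mathcal{G}$, and
\begin{equation}\label{np}
\rho(T)\le\rho(E>b)+2\,\Delta(\rho,M\omega)^{1/2}
+6\big(Mb\,\sigma(T)\big)^{1/3}
\end{equation}
for all states $\rho$, all tests $T$ and all $b,M>0$.
\end{proposition}

\begin{proof}
1. The function $f(\varphi,X):=\omega(\log X)-\varphi(X)$ is affine in
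$\varphi\in\mathcal{G}$ and concave in $X>0$. Choose $c>1$ with
$c^{-1}\varphi\le\omega\le c\varphi$ for all $\varphi\in\mathcal{G}$. If
$X=\sum_ix_ie_i$ is the spectral decomposition, then
\[
f(\varphi,X)=\sum_i\big(\omega(e_i)\log x_i-\varphi(e_i)x_i\big),
\]
and the $i$-th term has its only maximum at
$x_i=\omega(e_i)/\varphi(e_i)\in[c^{-1},c]$. Hence the supremum of
$f(\varphi,\cdot)$ over all $X>0$ is attained on the compact convex set
$c^{-1}\one\le X\le c\one$. The minimax theorem \cite{sion} provides a saddle
point $(\sigma,E)$:
\[
f(\sigma,X)\le f(\sigma,E)\le f(\varphi,E)\qquad
\text{for all }X>0,\ \varphi\in\mathcal{G}.
\]
By the first inequality the eigenvalues of $E$ have the form
$\omega(e_i)/\sigma(e_i)$, so $\sigma(E)=1$. The second one then gives
$\varphi(E)\le1$. Moreover, the derivative of $f(\sigma,\cdot)$ vanishes at
$E$. With the integral formula for the derivative of the logarithm this reads
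\begin{equation}\label{euler}
\sigma(T)=\int_0^\infty\omega(Z_tTZ_t)\,\frac{dt}{t^2},\qquad
Z_t:=t(E+t)^{-1}.
\end{equation}

2. Let $T\ne0$ be a test and $a>0$. The integrand in (\ref{euler}) is
non-negative and $\int_a^{2a}t^{-2}dt=1/(2a)$. So there is a $t\in[a,2a]$ with
$\omega(Z_tTZ_t)\le2a\sigma(T)$. Since $Z_tTZ_t$ is again a test,
\[
\|T^{1/2}Z_t\|_\rho^2=\rho(Z_tTZ_t)\le2Ma\,\sigma(T)+\Delta(\rho,M\omega).
\]
The operator $\one-Z_t=E(E+t)^{-1}$ is a function of $E$ with values in
$[0,1]$, and it is at most $b/a$ on $\{E\le b\}$. Hence
$\|\one-Z_t\|_\rho\le\rho(E>b)^{1/2}+b/a$. By the triangle inequality
\begin{align*}
\rho(T)^{1/2}&\le\|T^{1/2}Z_t\|_\rho+\|\one-Z_t\|_\rho\\
&\le\rho(E>b)^{1/2}+\Delta(\rho,M\omega)^{1/2}
+\big(2Ma\,\sigma(T)\big)^{1/2}+b/a .
\end{align*}
Put $z:=Mb\,\sigma(T)$ and $a:=bz^{-1/3}$. Then the last two terms add up to
$(\sqrt2+1)z^{1/3}\le3z^{1/3}$. Finally, $x\le y+w$ with $x,y\in[0,1]$ and
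$w\ge0$ implies $x^2\le y^2+2w$. This gives (\ref{np}).
\end{proof}

\subsection{A sequence dominating all stationary states}

For $m\in\mathbb{N}$, an offset $x\in\Lambda_m$ and a self-adjoint
$h\in\A^{(m)}$ put
\[
J_{n,x}(m):=\{y\in x+m\Z^d:\ y+\Lambda_m\subseteq\Lambda_n\},\qquad
H_{n,x}:=\sum_{y\in J_{n,x}(m)}\tau_y(h).
\]

\begin{lemma}\label{offsets}
Let $\Psi_i$ be an $m$-component of an ergodic state $\Psi$. For each $x$ the
observables $H_{n,x}/v$ converge in $\Psi_i$-probability to a constant. This
constant is at most $m^{-d}\Psi(h)$ for some $x$, and at least $m^{-d}\Psi(h)$
for some $x$.
\end{lemma}

\begin{proof}
In an ergodic state the variance of box averages of a local observable tends
to zero \cite[ch.~6]{ruelle}. We apply this to $m\Z^d$ and use
$\#J_{n,x}(m)/v\to m^{-d}$. The limit is $m^{-d}\Psi_i(\tau_xh)$. The state
$m^{-d}\sum_{x\in\Lambda_m}\Psi_i\circ\tau_x$ is stationary and bounded by
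$\lambda_i^{-1}\Psi$. By ergodicity it equals $\Psi$. So the limits have the
average $m^{-d}\Psi(h)$.
\end{proof}

Let $\varphi$ be a faithful state on $\A^{(m)}$. Denote by $\varphi_{n,x}$ the
product state on $\A^{(n)}$ which is a copy of $\varphi$ on each block
$y+\Lambda_m$, $y\in J_{n,x}(m)$, and is tracial on the remaining $o(v)$
sites. Put
\[
\varphi^{[n]}:=m^{-d}\sum_{x\in\Lambda_m}\varphi_{n,x}.
\]
The following lemma is a block version of the converse part of the ergodic
Stein's lemma \cite{bs}.

\begin{lemma}\label{block}
If $\Psi$ is ergodic and $t>-m^{-d}\Psi(\log\varphi)-s(\Psi)$, then
$\Delta(\Psi^{(n)},e^{vt}\varphi^{[n]})\to0$.
\end{lemma}

\begin{proof}
By convexity of $\Delta$ it suffices to prove this with an $m$-component
$\Psi_i^{(n)}$ as first argument. Let $h:=-\log\varphi$, $c:=m^{-d}\Psi(h)$
and $3\delta:=t-c+s(\Psi)>0$. Consider the projections
\[
K:=\{H_{n,x}\le v(c+\delta)\},\qquad
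P:=\{\Psi^{(n)}\le e^{-v(s(\Psi)-\delta)}\}.
\]
By Lemma \ref{offsets} we can choose $x$ so that $\Psi_i(K)\to1$. Since
$\Tr(\one-P)\le e^{v(s(\Psi)-\delta)}$, we get $\Psi(P)\to1$ from (\ref{smt}),
and hence $\Psi_i(P)\to1$. Therefore
\[
\|\one-KP\|_{\Psi_i}\le\|\one-K\|_{\Psi_i}+\|\one-P\|_{\Psi_i}\to0 .
\]
We have $\Psi_i\le\lambda_i^{-1}\Psi$ and
$\varphi_{n,x}=e^{-o(v)}e^{-H_{n,x}}$. So for large $n$
\[
KP\,\Psi_i^{(n)}PK\le\lambda_i^{-1}e^{-v(s(\Psi)-\delta)}K
\le e^{v(c-s(\Psi)+2\delta)+o(v)}\varphi_{n,x}\le e^{vt}\varphi^{[n]} .
\]
Now apply (\ref{gentle}) with $V=KP$.
\end{proof}

\begin{proposition}\label{universal}
There is a sequence of faithful states $\omega_n$ which dominates
$(\Psi^{(n)})$ for every stationary state $\Psi$, and also for every
$m$-component of an ergodic state.
\end{proposition}

\begin{proof}
For each $m$ choose a countable dense set of faithful states on $\A^{(m)}$.
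Enumerate the union of these sets as $\varphi_1,\varphi_2,\dots$ and put
$\omega_n:=\sum_k2^{-k}\varphi_k^{[n]}$.

Let $\Psi$ be ergodic and $\eta>0$. Choose $m$ with
$m^{-d}S(\Psi^{(m)})<s(\Psi)+\eta/2$. The entropy $S(\Psi^{(m)})$ is the
infimum of $-\Psi(\log\varphi)$ over faithful states $\varphi$ on $\A^{(m)}$.
Hence one of the $\varphi_k$ on $\A^{(m)}$ satisfies the assumption of Lemma
\ref{block} with $t=\eta/2$. Since
$e^{v\eta}\omega_n\ge e^{v\eta/2}\varphi_k^{[n]}$ for large $n$, the state
$\Psi$ is dominated. So are its $m$-components, because
$\Psi_i\le\lambda_i^{-1}\Psi$. For stationary $\Psi$, convexity and bounded
convergence give
\[
\Delta(\Psi^{(n)},e^{v\eta}\omega_n)\le
\int\Delta(\Xi^{(n)},e^{v\eta}\omega_n)\,\gamma_\Psi(d\Xi)\to0 .\qedhere
\]
\end{proof}

\subsection{Domination is sufficient and necessary}\label{proofs}

\begin{proof}[Proof of Theorem \ref{range}]
1. Assume (i). After averaging with the tracial state, $\omega_n$ is faithful.
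Apply Proposition \ref{oneshot} to $\omega_n$ and
$\mathcal{G}:=\{\varphi+e^{-v^2}\Tr:\varphi\in\F_n\}$. We obtain $E_n>0$ with
$\F_n(E_n)\le1$, and a functional $\sigma_n+e^{-v^2}\Tr$ with
$\sigma_n\in\F_n$. Define
\[
L_n:=\frac1v\log\max(E_n,1).
\]
For $r\ge0$ we have $\{L_n>r\}=\{E_n>e^{vr}\}\le e^{-vr}E_n$, and
$e^{vL_n}\le\one+E_n$. This proves statement 1. For tests $T_n$ as in
statement 2 we use (\ref{np}) with $b=e^{vr}$ and $M=e^{v\eta/2}$. For large
$n$ it bounds $\rho_n(T_n)-\rho_n(L_n>r)$ by
\[
2\Delta(\rho_n,e^{v\eta/2}\omega_n)^{1/2}
+6\big(e^{-v\eta/2}+e^{v(r+\eta/2+\kappa)-v^2}\big)^{1/3},
\]
which tends to zero. This proves (ii), and (iii) is a special case of (ii).

2. Assume (iii) and put $\omega_n:=e^{vL_n}/\Tr e^{vL_n}$. Fix
$(\rho_n)\in\mathcal{R}$, $\eta>0$ and $N\in\mathbb{N}$. Suppressing the index
$n$, define $P_{-1}:=0$ and for $j\ge0$
\[
P_j:=\{\rho\ge e^{-vj\eta}\},\qquad K_j:=\{L>\kappa-(j+1)\eta\}.
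\]
Let $\rho^j:=(P_j-P_{j-1})\rho$ be the corresponding spectral slices of
$\rho$, and $a_j:=\Tr\rho^j$. Then $\rho^j\le e^{-v(j-1)\eta}\one$. Statement
1 gives
\begin{equation}\label{kj}
\Tr K_j\le e^{v(j+1)\eta},\qquad K_j\le2e^{v(j+1)\eta}\omega .
\end{equation}
The tracial state gives $P_j$ a weight of at most $e^{-v(\kappa-j\eta)}$.
Hence statement 2 gives $\rho(K_j)\ge\rho(P_j)-o(1)$. (If $(j+1)\eta>\kappa$
this is trivial, since $K_j=\one$.)

The numbers $b_{ij}:=\rho^i(\one-K_j)$ are non-negative and decrease in $j$.
From $(\one-P_{j+2})\rho\le e^{-v(j+2)\eta}\one$ and (\ref{kj}) we obtain
\[
\sum_{i\le j+2}b_{ij}\le\rho(P_{j+2})-\rho(K_j)+e^{-v\eta}
\le a_{j+1}+a_{j+2}+o(1).
\]
Fix an integer $I>\kappa/\eta$. Then $\sum_{i>I}a_i\to0$, and
\[
N\sum_{i\le I}b_{i,i+N}\le\sum_{i\le I}\sum_{j=i+1}^{i+N}b_{ij}
\le\sum_{j\le I+N}\sum_{i\le j}b_{ij}\le2+o(1).
\]
By (\ref{kj}) we have $K_{i+N}\rho^iK_{i+N}\le2e^{v(N+2)\eta}\omega$.
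Subadditivity of $\Delta$, (\ref{gentle}) and the Cauchy-Schwarz inequality
now yield
\[
\Delta\big(\rho,2(I+1)e^{v(N+2)\eta}\omega\big)
\le2\sum_{i\le I}(a_ib_{i,i+N})^{1/2}+o(1)\le2(2/N)^{1/2}+o(1).
\]
Given $\eta_0>0$, take $\eta=\eta_0/(N+3)$. It follows that
$\limsup_n\Delta(\rho_n,e^{v\eta_0}\omega_n)\le2(2/N)^{1/2}$ for every $N$,
which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Construct $L_n,\sigma_n$ as in part 1 above from the states $\omega_n$ of
Proposition \ref{universal}. Then statements 1 and 2 hold. Denote the right
side of (\ref{spectrum}) by $r_\varepsilon(\Psi)$; it is non-negative.
Statement 2 shows that
$R_\varepsilon(\Psi,\sigma)\le r_\varepsilon(\Psi)$. So for $\Psi\in\Omega$
\[
R_\varepsilon(\Omega,\F)\le R_\varepsilon(\Psi,\F)
\le R_\varepsilon(\Psi,\sigma)\le r_\varepsilon(\Psi).
\]
Conversely, let $r<\inf_{\Psi\in\Omega}r_\varepsilon(\Psi)$. Then the
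projections $\{L_n>r\}$ are $\varepsilon$-typical for $\Omega$, and statement
1 gives $R_\varepsilon(\Omega,\F)\ge r$. This proves the asserted equalities.
The case $\Omega=\{\Psi\}$ is (\ref{spectrum}).
\end{proof}

From now on $L_n$ denotes the observables of this proof. By Proposition
\ref{universal} they satisfy statement 2 also for the $m$-components of
ergodic states.

\section{One-sided decoupling implies the HP-condition}\label{chdec}

Let $S(\rho,\varphi)$ be Umegaki's relative entropy. We put
$S(\rho,\F_n):=\inf_{\varphi\in\F_n}S(\rho,\varphi)$ and
\[
s(\Psi,\F):=\lim_{n\to\infty}\frac1vS(\Psi^{(n)},\F_n)
\]
if the limit exists in $[0,\infty]$. It need not exist, even for a single
classical reference process isomorphic to an iid one \cite{shields}.

\begin{definition}
The pair $(\Psi,\F)$, with $\Psi$ stationary, satisfies the
\emph{HP-condition} if $s(\Psi,\F)$ exists and $R_0(\Psi,\F)\ge s(\Psi,\F)$. A
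state $\Phi$ is an \emph{HP-state} if $(\Psi,\Phi)$ satisfies the HP-condition
for every ergodic $\Psi$.
\end{definition}

For a single reference state this agrees with the definition in \cite{source}.
Indeed, a diagonal argument passes from all positive error levels to level
zero, and by Theorem \ref{main} projections do as well as general tests.

Call $\F$ \emph{nondegenerate} if there is a $C$ such that each $\F_n$
contains a state $\varphi\ge e^{-Cv}\one$. We consider two conditions.

\begin{itemize}
\item[(U)] For each $\delta\in(0,1)$ and all sufficiently large $m$ there is
an integer $k$ with $m\le k\le(1+\delta)m$ such that
\[
\limsup_{n\to\infty}\frac1v\log\F_n\Big(\prod_{y\in J_{n,x}(k)}
\tau_y(X^{1-\delta})\Big)\le\delta
\]
for all $x\in\Lambda_k$ and all $X>0$ in $\A^{(m)}$ with $\F_m(X)\le1$.

\item[(L)] $\F$ is nondegenerate. For each $\delta>0$, all sufficiently large
$m$ and each faithful $\varphi\in\F_m$, the set $\F_n$ contains a state
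$\varphi_n\ge e^{-v\delta}\varphi^{[n]}$ for all large $n$.
\end{itemize}

\begin{theorem}\label{decoupling}
If $\F$ satisfies (U) or (L), then $(\Psi,\F)$ satisfies the HP-condition for
every ergodic state $\Psi$.
\end{theorem}

\begin{remark}\label{examples}
We list some cases with $d=1$. Note that $\F_m(X)\le1$ implies
$\F_m(X^{1-\delta})\le1$ by Jensen's inequality.

1. Let $\Phi$ be stationary. Suppose there are non-negative $l_m=o(m)$ and
$c_m=o(m)$ with
\begin{equation}\label{upper}
\Phi\big(Y\,\tau_{l_m}(X)\big)\le e^{c_m}\Phi(Y)\Phi(X)
\end{equation}
for all positive $X\in\A^{(m)}$ and all positive local $Y$ on the negative
sites. Iterating (\ref{upper}) gives (U) with $k=m+l_m$. In comparison with
$\ast$-mixing, the lower inequality is dropped, gap and constant may grow, and
only product observables are involved. Periodic Markov chains and finite
mixtures of iid states satisfy (\ref{upper}) without being mixing. Upper
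factorization with fixed gap and constant was used for large deviations and
Chernoff bounds by Hiai, Mosonyi and Ogawa \cite{hmo}.

2. A classical hypermixing process \cite[ch.~5.4]{ds} satisfies
$\|\prod_if_i\|_1\le\prod_i\|f_i\|_{\alpha(l)}$ for functions of $l$-separated
intervals, where $\alpha(l)\to1$. Choosing $l$ with
$\alpha(l)\le(1-\delta)^{-1}$ gives (U) with $k=m+l$.

3. If $\F_{m+n}(X\otimes Y)\le\F_m(X)\F_n(Y)$ for positive $X,Y$, then (U)
holds with $k=m$. This is the assumption on polar sets made in \cite{fff}.

4. If $\F_m\otimes\F_n\subseteq\F_{m+n}$ and $\F_1$ contains a faithful state,
then (L) holds: put that state on the fewer than $2m$ sites outside the
blocks. In this case the conclusion of Theorem \ref{decoupling} is the
generalized Stein's lemma, see \cite{hy} for iid and \cite{ss} for ergodic
$\Psi$.
\end{remark}

For the proof we compare $S$ with the measured relative entropy in its
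variational form \cite{bft},
\[
S_M(\rho,\F_n):=\sup\{\rho(\log X):\ X>0,\ \F_n(X)\le1\}.
\]
The next lemma is a weighted variant of the pinching argument of
\cite{hp1,hayashi}. The weights make bounds on the spectrum unnecessary.

\begin{lemma}\label{measured}
For each state $\rho$ on $\A^{(n)}$ and each $\delta\in(0,1)$
\[
(1-\delta)S(\rho,\F_n)-\delta\kappa v-1+\log\delta
\le S_M(\rho,\F_n)\le S(\rho,\F_n).
\]
\end{lemma}

\begin{proof}
Optimizing over scalar multiples of $X$ shows that $S_M(\rho,\F_n)$ equals
$\sup_{X>0}\min_{\varphi\in\F_n}(\rho(\log X)+1-\varphi(X))$. By the minimax
theorem \cite{sion} this is $\inf_{\varphi\in\F_n}S_M(\rho,\{\varphi\})$. So
we may assume $\F_n=\{\varphi\}$. The upper bound follows from monotonicity of
the relative entropy under the measurement of $X$, and Jensen's inequality.

If $\supp\rho\not\le\supp\varphi$, the operators $X=\one+t(\one-\supp\varphi)$
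with $t\to\infty$ show that $S_M=\infty$. Otherwise we may restrict to
$\supp\varphi$ and assume $\varphi$ faithful. For $j\ge1$ let
$Q_j:=\{e^{-j}<\varphi\le e^{1-j}\}$ and $w_j:=\delta e^{-\delta j}$. For a
faithful state $\rho'$ put
\[
X:=\sum_je^{j-1}Q_j\rho'Q_j,\qquad Y:=\sum_jw_j^{-1}Q_j\rho'Q_j .
\]
Then $\varphi(X)\le1$. Since $\sum_jw_j\le1$, the Cauchy-Schwarz inequality
gives $Y\ge\rho'$. The logarithm is operator monotone, so
\begin{align*}
\log X&=\log Y+\sum_j\big((1-\delta)j-1+\log\delta\big)Q_j\\
&\ge\log\rho'-(1-\delta)\log\varphi-1+\log\delta .
\end{align*}
Take the expectation in $\rho$ and let $\rho'\to\rho$ along a line segment.
This gives $S_M\ge(1-\delta)S(\rho,\varphi)-\delta S(\rho)-1+\log\delta$, and
$S(\rho)\le\kappa v$.
\end{proof}

\begin{proposition}\label{aep}
Let $\Psi$ be stationary.

\begin{itemize}
\item[(a)] $(\Psi,\F)$ satisfies the HP-condition if and only if $s(\Psi,\F)$
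exists and $L_n\to s(\Psi,\F)$ in $\Psi$-probability.

\item[(b)] If $\F$ is nondegenerate, then the $L_n$ are uniformly bounded and
\[
\frac1vS(\Psi^{(n)},\F_n)-\Psi(L_n)\to0 .
\]
In this case the HP-condition holds if and only if $L_n$ converges in
$\Psi$-probability to a constant.
\end{itemize}
\end{proposition}

\begin{proof}
Taking $X=e^{vL_n}/2$ in the definition of $S_M$ we get
\begin{equation}\label{mean}
v\Psi(L_n)-\log2\le S_M(\Psi^{(n)},\F_n)\le S(\Psi^{(n)},\F_n).
\end{equation}

(a) Sufficiency follows from (\ref{spectrum}). Conversely, assume the
HP-condition and write $s=s(\Psi,\F)$. By (\ref{spectrum}) we have
$\Psi(L_n>r)\to1$ for all $r<s$. For $s=\infty$ this is the assertion. For
$s<\infty$ it gives $\Psi((s-L_n)_+)\to0$, since $L_n\ge0$. By (\ref{mean}),
$\limsup\Psi(L_n)\le s$. Hence $\Psi((L_n-s)_+)\to0$ as well.

(b) Every $X>0$ with $\F_n(X)\le1$ satisfies $X\le e^{Cv}\one$. In particular
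$L_n\le C+v^{-1}\log2$. Also $S(\Psi^{(n)},\F_n)\le Cv$, so by Lemma
\ref{measured} the quantities $S$ and $S_M$ differ by $o(v)$. Choose $X_n$
attaining the supremum in $S_M(\Psi^{(n)},\F_n)$ up to $1$. For $\eta>0$
\[
\frac1v\Psi(\log X_n)\le\eta+\int_0^C\Psi\big(X_n>e^{v(r+\eta)}\big)\,dr .
\]
For each $r$, statement 2 of Theorem \ref{main} applies to the projections in
the integrand. By Fatou's lemma the right side is therefore at most
\[
\eta+\int_0^C\Psi(L_n>r)\,dr+o(1)\le\eta+\Psi(L_n)+o(1).
\]
Together with (\ref{mean}) this proves the limit relation. The last assertion
follows from it and (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{decoupling}]
Let $\underline s$ and $\overline s$ be the lower and the upper limit of
$v^{-1}S(\Psi^{(n)},\F_n)$.

1. Assume (U). We show that
\begin{equation}\label{lowertail}
\Psi(L_n>r)\to1\qquad\text{for all }r<\overline s .
\end{equation}
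Then (\ref{mean}) gives $\underline s\ge\overline s$, and (\ref{spectrum})
gives the HP-condition.

We may assume $\overline s>0$. Let $0<a<\overline s$ and $\delta\in(0,1)$. By
Lemma \ref{measured} there are arbitrarily large $m$ for which some $X>0$ in
$\A^{(m)}$ satisfies $\F_m(X)\le1$ and $\Psi(\log X)>am^d$. Fix such an $m$ to
which (U) applies, with the corresponding $k$. Put
\[
h:=(1-\delta)\log X\in\A^{(k)},\qquad c:=(1-\delta)(1+\delta)^{-d}a .
\]
Then $c<k^{-d}\Psi(h)$. Let $\Psi_i$ be a $k$-component of $\Psi$. By Lemma
\ref{offsets}, with block length $k$, there is an offset $x$ such that
$T_n:=\{H_{n,x}>vc\}$ satisfies $\Psi_i(T_n)\to1$. The product in (U) equals
$e^{H_{n,x}}$, so for large $n$
\[
\F_n(T_n)\le e^{-vc}\F_n(e^{H_{n,x}})\le e^{-v(c-2\delta)} .
\]
Statement 2 of Theorem \ref{main}, applied to $\Psi_i$, gives
$\Psi_i(L_n>c-3\delta)\to1$; for $c<3\delta$ this is trivial. The offset
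depended on $i$, but $L_n$ does not. So we can sum over $i$ and obtain
$\Psi(L_n>c-3\delta)\to1$. Letting $\delta\to0$ and $a\to\overline s$ proves
(\ref{lowertail}).

2. Assume (L), so that $\underline s<\infty$. As in \cite{source,hy} we play a
one-sided bound against the mean. Let $\delta>0$. Choose a large $m$ and
$\varphi\in\F_m$ with
\[
S(\Psi^{(m)},\varphi)<m^d(\underline s+\delta),\qquad
S(\Psi^{(m)})<m^d(s(\Psi)+\delta).
\]
After mixing in a small amount of a faithful member of $\F_m$, we may assume
$\varphi$ faithful. Adding the two inequalities shows that Lemma \ref{block}
applies with $t=\underline s+2\delta$. With $\varphi_n\in\F_n$ from (L) and
statement 1 of Theorem \ref{main} we get
\[
\Psi(L_n>\underline s+4\delta)
\le e^{v(\underline s+3\delta)}\varphi_n(L_n>\underline s+4\delta)+o(1)
\le e^{-v\delta}+o(1).
\]
Since the $L_n$ are uniformly bounded, $\Psi((L_n-\underline s)_+)\to0$. By
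Proposition \ref{aep}(b), $\liminf\Psi(L_n)=\underline s$. Hence also
$\Psi((\underline s-L_n)_+)\to0$. So $L_n\to\underline s$ in probability, and
the same proposition gives the HP-condition.
\end{proof}

\section{The HP-states do not form a Borel set}\label{chborel}

Proposition \ref{aep} characterizes the HP-states, but by a statement about
all ergodic states. One would prefer a condition on $\Phi$ alone. Conditions
like $\ast$-mixing are built from inequalities between local expectations by
means of countable quantifiers, so they define Borel sets in the weak-$\ast$
topology. No such condition is both necessary and sufficient, even in the
classical case.

\begin{theorem}\label{notborel}
Let $d=1$ and $\A=\mathbb{C}^3$. The set of stationary HP-states is not a
Borel subset of the stationary states.
\end{theorem}

\begin{proof}
1. The sets $B$ of non-empty finite binary words form a compact metrizable
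space in the product topology. Call $B$ \emph{well-founded} if no
$\alpha\in\{0,1\}^{\mathbb{N}}$ has infinitely many prefixes in $B$. The
well-founded $B$ do not form a Borel set. Indeed, the coding
$(k_1,\dots,k_j)\mapsto0^{k_1}1\cdots0^{k_j}1$ reduces the well-founded trees
on $\mathbb{N}$ to them, and the set of those trees is not Borel
\cite[27.1]{kechris}. So it suffices to construct a continuous map
$B\mapsto Q_B$ into the stationary processes over $\{0,1,\#\}$ such that $Q_B$
is an HP-state exactly when $B$ is well-founded.

A binary word is \emph{balanced} if the numbers of ones in any two of its
subwords of equal length differ by at most one. (Subwords consist of
consecutive letters.) For $\theta\in[0,1]$ let $P_\theta$ be the law of the
sequence $\lfloor(i+1)\theta+u\rfloor-\lfloor i\theta+u\rfloor$, $i\in\Z$,
with $u$ uniform in $[0,1)$. This process is ergodic, being a factor of an
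irrational rotation or carried by one periodic orbit. Its words of length $n$
are balanced, and their number of ones is within $1$ of $n\theta$.

Put $\theta(\alpha):=\sum_{i\ge1}2\alpha_i3^{-i}$, and for a binary word $t$
let $C_t:=\{\theta(\alpha):\alpha\text{ extends }t\}$. For different words $t$
of length $j$ these pieces of the Cantor set have distance at least $3^{-j}$.
Let $n_j:=10^j$. Let $W_j$ be the set of words of length $n_j-1$ which have
positive probability under some $P_\theta$ with $\theta\in C_t$, $t\in B$,
$|t|=j$. Denote by $\Pi_w$ the stationary measure on the orbit of the periodic
sequence $\cdots w\#w\#\cdots$, and by $U$ the uniform iid process. Define
\[
Q_B:=c\,U+\sum_{j\ge1}(2/5)^{n_j}\sum_{w\in W_j}\Pi_w ,
\]
where $c$ normalizes. The $j$-th term has mass at most $(4/5)^{n_j}$ and
depends on finitely many coordinates of $B$. Hence $1/2\le c\le1$, and $Q_B$
is continuous in $B$.

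Call a word $x$ of length $n$ \emph{exceptional} if $\Pi_w(x)>0$ for some
$w\in W_j$ with $n_j\le5n$. Since $(4/5)^5<1/3$,
\begin{equation}\label{qb}
Q_B(x)\ge\tfrac12\,3^{-n}\ \text{ for all }x,\qquad
Q_B(x)\le5\cdot3^{-n}\ \text{ for non-exceptional }x .
\end{equation}

2. Suppose that $\alpha$ has infinitely many prefixes in $B$, and let
$P=P_{\theta(\alpha)}$. Every exceptional word of length $n_j$ contains $\#$.
So by (\ref{qb}) the normalized cross entropy
$-n^{-1}\sum_{|x|=n}P(x)\log Q_B(x)$ tends to $\log3$ along $n=n_j$. On the
other hand, if the prefix of $\alpha$ of length $j$ belongs to $B$, then every
$P$-word $x$ of length $n_j-1$ lies in $W_j$, and
$Q_B(x)\ge(2/5)^{n_j}/n_j$. Along these lengths the upper limit is at most
$\log(5/2)$. Thus $s(P,Q_B)$ does not exist.

3. Suppose that $B$ is well-founded, and let $P$ be ergodic. If $P$ is one of
the $\Pi_w$ occurring in $Q_B$, then $s(P,Q_B)=0$ and the HP-condition is
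trivial. Otherwise we claim that the $P$-probability of the exceptional words
of length $n$ tends to zero. Granting this, (\ref{qb}) gives
$s(P,Q_B)=\log3-s(P)$, and the sets of non-exceptional entropy-typical words
achieve this rate. So the HP-condition holds.

Assume that the exceptional words have probability at least $p>0$ for
infinitely many $n$. For each fixed $w$, the $P$-probability of
$\{x:\Pi_w(x)>0\}$ decreases to the $P$-measure of the periodic orbit, which
is zero by ergodicity. So for each $J$ there are infinitely many $n$ for which
the words that are exceptional through some $j>J$ have probability at least
$p/2$. In these words $\#$ has frequency at most $1/n_J+1/n$. The ergodic
theorem gives $P(\#)=0$.

Consequently an exceptional word of length $n$ and positive probability is a
subword of some $w\in W_j$ with $n<n_j\le5n$. In particular it is balanced.
Hence the invariant set of sequences all of whose subwords are balanced has
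probability at least $p$, and so probability one. Any two $P$-words of length
$n$ occur together in almost every sequence, so their numbers of ones differ
by at most one. These numbers are therefore within $1$ of their mean
$n\theta$, where $\theta:=P(1)$.

Applying this to the exceptional words, we find for infinitely many $j$ a word
$t\in B$ of length $j$ with
$\operatorname{dist}(\theta,C_t)\le2/n\le10^{1-j}$. So $\theta$ lies in the
Cantor set, say $\theta=\theta(\alpha)$. For $j\ge2$ we have
$10^{1-j}<3^{-j}$, which forces $t$ to be a prefix of $\alpha$. This
contradicts the assumption on $B$.
\end{proof}

\section{The ergodic decomposition and some corollaries}\label{chstat}

Under the HP-condition the exponents of Theorem \ref{main} can be read off
from the ergodic components, at every error level.

\begin{theorem}\label{stationary}
Let $\Omega$ be a non-empty set of stationary states. Suppose that $(\Xi,\F)$
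satisfies the HP-condition for $\gamma_\Psi$-almost all $\Xi$, for each
$\Psi\in\Omega$; this is automatic under (U) or (L). Then for $\Psi\in\Omega$
the distribution of $L_n$ in the state $\Psi$ converges weakly on $[0,\infty]$
to the distribution of $s(\Xi,\F)$ under $\gamma_\Psi$. For
$\varepsilon\in[0,1)$
\begin{equation}\label{quantile}
R_\varepsilon(\Omega,\F)=\inf_{\Psi\in\Omega}\ \sup\big\{r\in\mathbb{R}:\
\gamma_\Psi\big(s(\Xi,\F)\le r\big)\le\varepsilon\big\}.
\end{equation}
Moreover, every sequence of tests which is $\varepsilon$-typical for $\Omega$
satisfies
\[
\liminf_{n\to\infty}\frac1v\log\F_n(T_n)\ge-R_\varepsilon(\Omega,\F).
\]
\end{theorem}

\begin{proof}
Let $f$ be continuous on $[0,\infty]$. By Proposition \ref{aep}(a),
$\Xi(f(L_n))\to f(s(\Xi,\F))$ for almost all $\Xi$. This shows that
$s(\Xi,\F)$ is measurable, and integration gives the weak convergence. In
particular, all limit points of $\Psi(L_n\le r)$ lie between
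$\gamma_\Psi(s(\Xi,\F)<r)$ and $\gamma_\Psi(s(\Xi,\F)\le r)$. So
(\ref{quantile}) follows from statement 3 of Theorem \ref{main}.

Let $(T_n)$ be $\varepsilon$-typical, and suppose that
$\F_n(T_n)\le e^{-v(r+\eta)}$ along a subsequence, with $r\ge0$ and $\eta>0$.
Replace the other $T_n$ by $0$ and apply statement 2 of Theorem \ref{main}.
For each $\Psi\in\Omega$ it gives $\liminf\Psi(L_n\le r)\le\varepsilon$, hence
$\gamma_\Psi(s(\Xi,\F)<r)\le\varepsilon$. By (\ref{quantile}),
$r\le R_\varepsilon(\Omega,\F)$.
\end{proof}

\begin{remark}
For $d=1$, $\varepsilon=0$ and a single reference state, the formula and its
converse are the main theorem of \cite{source} (Theorem 11 there).
\end{remark}

\begin{corollary}[Generalized quantum Sanov theorem for stationary states]
\label{gen}
Let $d=1$, and let the convex sets $\F_n$ be closed under tensor products,
with a faithful state in $\F_1$. Then $L_n\to s(\Psi,\F)$ in
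$\Psi$-probability for every ergodic $\Psi$, and (\ref{quantile}) holds for
every non-empty set $\Omega$ of stationary states. In particular
\[
R_0(\Omega,\F)=\inf_{\Psi\in\Omega}\ \essinf_{\gamma_\Psi(d\Xi)}s(\Xi,\F).
\]
\end{corollary}

\begin{proof}
Condition (L) holds by Remark \ref{examples}. Apply Theorem \ref{stationary}.
\end{proof}

For one finite mixture of iid states the last formula is the main theorem of
\cite{kaya}. It is shown there that the worst component no longer determines
the exponent when $\varepsilon>0$, and (\ref{quantile}) gives the value in
that case. If $\F_n$ is the set of separable states of a bipartite chain, then
$L_n$ is a consistent estimator of the regularized relative entropy of
entanglement of an unknown ergodic source. On any separable state it exceeds
$r$ with probability at most $e^{-nr}$.

Finally, the universal typical subspaces of Kaltchenko and Yang \cite{ky} are
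obtained in every lattice dimension.

\begin{corollary}[Universal typical subspaces on $\Z^d$]
There are projections $p_n(s)$, increasing in $s\in[0,\kappa]$, with
$\Tr p_n(s)\le e^{vs}$, such that $\Psi(p_n(s))\to1$ for every stationary
$\Psi$ with $s(\Xi)<s$ for $\gamma_\Psi$-almost all $\Xi$.
\end{corollary}

\begin{proof}
The tracial state satisfies (U) with $k=m$, and the relative entropy rate of
$\Xi$ with respect to it is $\kappa-s(\Xi)$. Take
$p_n(s):=\{L_n>\kappa-s\}$ and use Theorems \ref{main} and \ref{stationary}.
\end{proof}

\section{Conclusions}

Sanov's theorem contains two assertions: universality of the typical support,
and identification of the rate with a relative entropy. They turn out to be
independent. The first is a property of the null hypothesis alone. It holds
against all alternatives as soon as it holds against the trace, and the
stationary states have this property. The second is a law of large numbers for
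the observables $L_n$. It follows from one-sided decoupling, and the reference
states which satisfy it for all ergodic states admit no Borel description.

As in \cite{source}, typicality is required here for each null state
separately. The theorems of \cite{lrt,glhl} bound the error uniformly over
their narrower null hypotheses, and in that respect they are not contained in
Corollary \ref{gen}. We have also not decided whether every equilibrium state
of a finite range quantum interaction is an HP-state. Theorem \ref{main}
applies to all such states, but by the counterexample of Wesle \cite{wesle}
the relative entropy rate with respect to them is not always given by the free
energy.

\begin{thebibliography}{99}

\bibitem{bbh} M. Berta, F. G. S. L. Brand\~ao, C. Hirche, On composite quantum
hypothesis testing, Commun. Math. Phys. 385 (2021).

\bibitem{bft} M. Berta, O. Fawzi, M. Tomamichel, On variational expressions
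for quantum relative entropies, Lett. Math. Phys. 107 (2017).

\bibitem{iid} I. Bjelakovi\'c, J.-D. Deuschel, T. Kr\"uger, R. Seiler,
Ra. Siegmund-Schultze, A. Szko\l a, A quantum version of Sanov's theorem,
Commun. Math. Phys. 260 (2005).

\bibitem{source} I. Bjelakovi\'c, J.-D. Deuschel, T. Kr\"uger, R. Seiler,
Ra. Siegmund-Schultze, A. Szko\l a, Typical support and Sanov large deviations
of correlated states, Commun. Math. Phys. 279 (2008); arXiv:math/0703772.

\bibitem{sm} I. Bjelakovi\'c, T. Kr\"uger, Ra. Siegmund-Schultze, A. Szko\l a,
The Shannon-McMillan theorem for ergodic quantum lattice systems, Invent.
Math. 155 (2004); arXiv:math/0207121.

\bibitem{bs} I. Bjelakovi\'c, Ra. Siegmund-Schultze, An ergodic theorem for
the quantum relative entropy, Commun. Math. Phys. 247 (2004).

\bibitem{bhlp} F. G. S. L. Brand\~ao, A. W. Harrow, J. R. Lee, Y. Peres,
Adversarial hypothesis testing and a quantum Stein's lemma for restricted
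measurements, IEEE Trans. Inf. Theory 66 (2020).

\bibitem{bp} F. G. S. L. Brand\~ao, M. B. Plenio, A generalization of quantum
Stein's lemma, Commun. Math. Phys. 295 (2010).

\bibitem{ckr} M. Christandl, R. K\"onig, R. Renner, Postselection technique
for quantum channels with applications to quantum cryptography, Phys. Rev.
Lett. 102 (2009).

\bibitem{ds} J.-D. Deuschel, D. W. Stroock, \emph{Large Deviations}, Academic
Press, 1989.

\bibitem{fff} K. Fang, H. Fawzi, O. Fawzi, Generalized quantum asymptotic
equipartition, arXiv:2411.04035.

\bibitem{glhl} F. Girardi, K.-Y. Lee, M. Hayashi, L. Lami, Generalised quantum
Stein's lemma more robust than ever, arXiv:2609.17309.

\bibitem{ghk} P. Gr\"unwald, R. de Heide, W. Koolen, Safe testing, J. R. Stat.
Soc. B 86 (2024).

\bibitem{hayashi} M. Hayashi, Optimal sequence of quantum measurements in the
sense of Stein's lemma in quantum hypothesis testing, J. Phys. A 35 (2002).

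\bibitem{hy} M. Hayashi, H. Yamasaki, Generalized quantum Stein's lemma and
second law of quantum resource theories, arXiv:2408.02722.

\bibitem{hmo} F. Hiai, M. Mosonyi, T. Ogawa, Large deviations and Chernoff
bound for certain correlated states on a spin chain, J. Math. Phys. 48 (2007).

\bibitem{hp1} F. Hiai, D. Petz, The proper formula for relative entropy and
its asymptotics in quantum probability, Commun. Math. Phys. 143 (1991).

\bibitem{hp2} F. Hiai, D. Petz, Entropy densities for algebraic states,
J. Funct. Anal. 125 (1994).

\bibitem{hoeffding} W. Hoeffding, Asymptotically optimal tests for multinomial
distributions, Ann. Math. Statist. 36 (1965).

\bibitem{ky} A. Kaltchenko, E.-H. Yang, Universal compression of ergodic
quantum sources, Quantum Inf. Comput. 3 (2003).

\bibitem{kaya} H. Kanazawa, H. Yamasaki, Generalized quantum Stein's lemma for
mixed sources, arXiv:2605.20776.

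\bibitem{kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory},
Springer, 1995.

\bibitem{lami} L. Lami, A solution of the generalized quantum Stein's lemma,
IEEE Trans. Inf. Theory 71 (2025).

\bibitem{lami2} L. Lami, Generalised quantum Sanov theorem revisited,
arXiv:2510.06340.

\bibitem{lrt} L. Lami, B. Regula, R. Takagi, Universal quantum resource
distillation via composite generalised quantum Stein's lemma,
arXiv:2605.15174.

\bibitem{lrr} M. Larsson, A. Ramdas, J. Ruf, The numeraire e-variable and
reverse information projection, Ann. Statist. 53 (2025).

\bibitem{msw} M. Mosonyi, Z. Szil\'agyi, M. Weiner, On the error exponents of
binary state discrimination with composite hypotheses, IEEE Trans. Inf. Theory
68 (2022).

\bibitem{ruelle} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results},
Benjamin, 1969.

\bibitem{ryabko} B. Ryabko, J. Astola, Universal codes as a basis for time
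series testing, Stat. Methodol. 3 (2006).

\bibitem{ss} L. Schmitt, D. Sutter, The regularized channel R\'enyi divergence
is continuous, arXiv:2609.29885, Section 4.5.

\bibitem{shields} P. C. Shields, Two divergence-rate counterexamples,
J. Theoret. Probab. 6 (1993).

\bibitem{sion} M. Sion, On general minimax theorems, Pacific J. Math. 8
(1958).

\bibitem{wesle} M. Wesle, A counterexample to the weak Gibbs and regularity
conjectures, arXiv:2611.06617.

\end{thebibliography}

\end{document}
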